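\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{An Elementary Proof of Quasiperiodic Dynamics for Bose-Einstein Condensates in Periodic Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Standing waves of an attractive Bose-Einstein condensate in a periodic potential obey a parametrically forced Duffing equation. Van Noort, Porter, Yi, and Chow gave explicit conditions under which this equation has an invariant torus of prescribed frequency and location. We give a short proof of their theorem, with all of its constants, that quotes no KAM theorem. After the angle of the oscillator is taken as time, one change of variables is repeated indefinitely. It is built from a rational approximation of the frequency, and it halves the error. The argument also shows that the torus is analytic and removes a logarithmic factor from the permitted lattice depth.
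\end{abstract}

\subsection*{Keywords: Hamiltonian dynamics, Duffing equation, invariant tori, rational approximation}

\section{Introduction}

A Bose-Einstein condensate (BEC) in an optical lattice is a nonlinear wave in a periodic medium whose depth can be varied over a wide range. It is therefore useful to have descriptions of its standing waves that do not treat the lattice as weak. Van Noort, Porter, Yi, and Chow \cite{NPYC} obtained one. They showed that an attractive condensate has spatially quasiperiodic standing waves in a lattice of any depth, and they quantified how large the amplitude has to be.

Here we give a simpler proof of their main theorem. Section \ref{s:method} describes the method and its sources, and section \ref{s:phys} recalls the model. The theorem and a stronger version of it are stated in section \ref{s:main}, where they are followed by two examples. Section \ref{s:proof} contains the proof, and section \ref{s:conc} concludes.

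\subsection{Methodology and results}\label{s:method}

The existence of invariant tori at large amplitude in periodically forced superquadratic wells is classical \cite{Arn,DZ,Levi}. The content of Theorem \ref{t:main} is quantitative. Its constants are explicit, and it allows the Diophantine constant $\gamma$ of the frequency $\omega$ to be exponentially small in $\omega$ while the forcing stays fixed. For these reasons it is not covered by the statements for which short KAM proofs are available; see, e.g., \cite{LM,Fej,Poe,AS}. The only earlier proof that we know of is the one in \cite{NPYC}. It estimates the action-angle variables in a complex domain and then applies the quantitative theorem of \cite{CNY}, which in turn rests on Herman's translated curve theorem \cite{Her}.

We replace this whole chain by three lemmas. Lemma \ref{t:exchange} exchanges the angle and the time, which here amounts to solving a quadratic equation. Lemma \ref{t:average} solves the linearized equation up to one eighth of its right-hand side, by integrating along the closed orbits of a rational flow. Lemma \ref{t:iterate} iterates this. The main tools are Cauchy's estimate and Dirichlet's approximation theorem. We need neither Fourier series nor a preliminary normal form.

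Most of the ingredients are known. The exchange of angle and time was used by Arnol'd \cite{Arn} and Levi \cite{Levi}. Our changes of variables have Kolmogorov's form \cite{Kol}, and KAM schemes that converge only geometrically go back to R\"ussmann \cite{Rus,Poe}. Periodic averaging, which Lochak \cite{Loc} used for stability estimates, was brought into KAM theory by Bounemoura and Fischler \cite{BF}. The closest argument to ours is that of Bounemoura \cite{Bou} for vector fields on a torus, which also uses one Dirichlet approximation per step.

The difference lies in the treatment of the average along the closed orbits. In \cite{BF} it is averaged again in other rational directions, and in \cite{Bou} it is shown to be small by Fourier analysis. We remove it by integrating across the orbits. This works for every fraction, including $0/1$. The steps that use $0/1$ involve no arithmetic condition, and they gain an exponentially small factor, as in Neishtadt's averaging theorem \cite{Nei}. One iteration thus does the work of both an averaging theorem and a KAM theorem.

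\section{Physical Background}\label{s:phys}

We follow \cite{NPYC}. The wave function of a cigar-shaped BEC is modeled by the Gross-Pitaevskii equation
\[
 i\hbar\Psi_t=-\frac{\hbar^2}{2m}\Psi_{xx}+g|\Psi|^2\Psi+V(x)\Psi ,
\]
where $g<0$ for attractive interactions and the potential $V$ has period $\Lambda$. Substituting $\Psi=R(\xi)e^{-i\mu t}$, with $R$ real and $\xi=x/\Lambda$, yields
\begin{equation}\label{e:duffing}
 R''+2z_2(\xi)R+4z_4R^3=0 ,
\end{equation}
where $z_2(\xi)=m\Lambda^2\hbar^{-2}[\hbar\mu-V(\Lambda\xi)]$ and $z_4=-\frac12 m\Lambda^2\hbar^{-2}g>0$. Only $z_2$ and $z_4$ matter from now on, so we are free to reuse the other letters.

\section{Main Result}\label{s:main}

Let $z_4>0$, and let $z_2$ be real analytic with period $1$. With $S=R'$, equation \eqref{e:duffing} has the Hamiltonian $H_0+z_2(\xi)R^2$, where $H_0=\frac12S^2+z_4R^4$. Let $(\phi,I)$ be the action-angle variables of $H_0$. Thus $I$ is the area inside a level curve, and $\phi\in\mR/\mZ$ vanishes on the positive $S$-axis. In these variables we denote the full Hamiltonian by $K(\phi,I,\xi)$ and $H_0$ by $K_0(I)$.

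Fix $I_0>0$, and put $\omega=K_0'(I_0)$ and $M=z_4I_0$. The frequency $\omega$ is of \emph{constant type} with parameter $\gamma>0$ if
\begin{equation}\label{e:dioph}
 |j\omega-l|\ge\gamma/j\qquad\text{for all integers $j\ge1$ and $l$.}
\end{equation}
This forces $\gamma\le\frac12$. For $d>0$, let $Z=\sup\{|z_2(\xi)|:|\im\xi|\le2d\}$. A bound on $Z$ includes the assumption that $z_2$ extends analytically to this strip. Finally, set $\eta=18\gamma$, $c=5.04$, $b_1=\int_0^1(1-u^4)^{1/2}\,\dd u=0.874\ldots$, and
\[
 P=1+4(\eta+2d),\qquad Q=1+24b_1(\eta+2d).
\]

\begin{thm}[van Noort, Porter, Yi, and Chow]\label{t:main}
Let $d>0$, $b_2>0$, $0\le\nu\le\frac19 2^{-7/3}$, and $0<\gamma\le\frac{49}{72}$, and let $\omega$ be of constant type with parameter $\gamma$. Assume that
\begin{gather}
 M>1,\qquad L\le\tfrac{47}{200},\qquad b_2\le18Q(1+L)^{2/3}(1-L)^{1/3}\log M,\label{e:c1}\\
 BM^{1/3}\ge2,\qquad A\Bigl(1+\frac{3\log B}{\log M}\Bigr)\le2^{-4/3}b_1^{-4/3}\log2,\label{e:c2}\\
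 Z\le\delta M^{2/3}/\log^2M,\label{e:c3}
\end{gather}
where
\begin{align*}
 L&=2^{4/3}\cdot3b_1^{4/3}\eta M^{-1/3}+\frac{2b_2d}{\log M},\\
 A&=\frac Pd\max\Bigl\{\frac{2\eta}{3}M^{-1/3}\log M+\Bigl(\frac{2^{2/3}}9+\frac{7\nu}2\Bigr)db_1^{-4/3}b_2\\
  &\qquad+\frac{2^{-1/3}}{27}b_1^{-4/3}(1-L)^{-5/3}L^2\log M,\ \ 2M^{-1/3}\log M+\frac{3\nu}2db_1^{-4/3}b_2\Bigr\},\\
 B&=2^{-13/3}3^37^8c^{-1}db_1^{-4/3}b_2\eta^{-6}\Bigl(\frac1{\log M}+\frac{2^{-7/3}}3b_1^{-4/3}b_2\frac{M^{1/3}}{\log^2M}\Bigr),\\
 \delta&=\frac{2^{-1/3}}3\nu db_2^2b_1^{-5/3}(1+L)^{-2/3}Q^{-3}.
\end{align*}
Then $K$ has an invariant torus with frequency $\omega$ in $\phi$, on which
\begin{equation}\label{e:region}
 |I-I_0|\le\frac{b_2I_0}{\log M}\Bigl(\frac{11}{19}d+\rho\Bigr),\qquad
 \text{where }\rho=\frac{\eta}{3m},\quad m=\frac{b_2I_0K_0''(I_0)}{\log M}.
\end{equation}
\end{thm}

We deduce this from the following statement, in which the auxiliary parameters no longer appear.

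\begin{thm}\label{t:clean}
Let $\omega\ge\max\{1,2/d\}$ be of constant type with parameter $\gamma$, and assume that
\begin{equation}\label{e:small}
 Z\le\frac{\omega^2}{200},\qquad Z\le10^{-9}\gamma^2\,2^{d\omega/2}.
\end{equation}
Then $K$ has an invariant torus that is the graph of a real analytic function $I=I(\phi,\xi)$ with
\begin{equation}\label{e:where}
 \Bigl|\frac I{I_0}-1\Bigr|\le\frac{2Z}{\omega^2}+\frac\gamma\omega .
\end{equation}
An analytic change of angle $(\phi,\xi)\mapsto(\vartheta,\xi)$, with $\vartheta-\phi$ periodic, turns the flow on the torus into $\vartheta'=\omega$, $\xi'=1$.
\end{thm}

\begin{rem}
For fixed $d$ and $\gamma$ and large $\omega$, the first inequality in \eqref{e:small} implies the second. Since $\omega$ is proportional to $M^{1/3}$, the forcing may then be a fixed multiple of $M^{2/3}$, without the factor $\log^{-2}M$ in \eqref{e:c3}.
\end{rem}

\subsection{Example 1: Sinusoidal Lattices}

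Let $z_2=a_0+a_1\cos2\pi\xi$ and $d=1/10$, so that $Z\le2(|a_0|+|a_1|)$. The numbers $\omega\in\mZ+\frac12(\sqrt5-1)$ satisfy \eqref{e:dioph} with $\gamma=1/3$. Theorem \ref{t:clean} provides a torus for each such $\omega$ that exceeds both $1000$ and $20(|a_0|+|a_1|)^{1/2}$.

\subsection{Example 2: Superlattices}

Let $z_2=\sum_{j=0}^na_j\cos2\pi j\xi$ and $d=1/(10n)$, so that $Z\le2\sum|a_j|$. The same frequencies now carry tori once they exceed both $20(\sum|a_j|)^{1/2}$ and a threshold that depends only on $n$.

\section{Proof of the main result}\label{s:proof}

Until section \ref{s:last}, we work under the hypotheses of Theorem \ref{t:clean}. The case $Z=0$ is trivial, so we assume $Z>0$ and set
\[
 T=2\omega,\qquad r_0=4d\omega,\qquad \eps=\frac{Z}{50\,\omega^2}\le10^{-4}.
\]

\subsection{The action and the angle}

The level curve of $H_0$ through $(R_{\max},0)$ has energy $z_4R_{\max}^4$ and encloses the area $I=4\sqrt2\,b_1z_4^{1/2}R_{\max}^3$. Hence $K_0$ is proportional to $I^{4/3}$. If $R_0$ is the value of $R_{\max}$ at $I_0$, then
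\begin{equation}\label{e:omega}
 K_0(I_0)=\tfrac34\omega I_0,\qquad z_4R_0^2=18b_1^2\omega^2,\qquad \omega=\tfrac13 2^{-4/3}b_1^{-4/3}M^{1/3}.
\end{equation}
The orbits of $H_0$ are rescaled copies of each other and are symmetric about the origin. Therefore $R=R_{\max}\chi(\phi)$ for a single real analytic function $\chi$, with $|\chi|\le1$ and $\chi(\phi+\frac12)=-\chi(\phi)$. In the variables $J=I/I_0$, $x=T\xi$, and $s=2\phi$, we obtain
\[
 K=\tfrac34\omega I_0E,\qquad E=J^{4/3}+2fJ^{2/3},\qquad f(x,s)=\frac{z_2(x/T)\,\chi(s/2)^2}{36b_1^2\omega^2}.
\]
The function $f$ has period $T$ in $x$ and period $1$ in $s$. Below, ``periodic'' refers to these two periods, and $s$ is always real. As $36b_1^2>27$, we have $|f|\le\frac{50}{27}\eps$ for $|\im x|<r_0$.

\subsection{Exchange of angle and time}

Define $y$ by $E=1-4y$. Solving this quadratic equation for $J^{2/3}$ gives $J=1-3G(x,y,s)$, where
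\[
 G=\tfrac13\bigl[1-(W-f)^{3/2}\bigr],\qquad W=(1-4y+f^2)^{1/2}.
\]

\begin{lem}\label{t:exchange}
For $|\im x|<r_0$ and $|y|\le\frac1{200}$, the function $G$ is analytic and satisfies
\begin{equation}\label{e:G}
\begin{gathered}
 |G_y-1|\le\tfrac1{18},\qquad |G_{yy}-1|\le\tfrac1{18},\\
 |G(x,0,s)|\le\eps,\qquad |G_y(x,0,s)-1|\le\eps .
\end{gathered}
\end{equation}
On the real part of this domain, the orbits of $K$, parametrized by $s$, are the solutions of
\begin{equation}\label{e:ham}
 \dd x/\dd s=G_y,\qquad \dd y/\dd s=-G_x .
\end{equation}
\end{lem}

\begin{proof}
Regard $G$ as a function of $y$ and $f$. Then
\begin{align*}
 G_y&=W^{-1}(W-f)^{1/2}, & G_{yy}&=W^{-3}(W-f)^{-1/2}(W-2f),\\
 2G_f&=W^{-1}(W-f)^{3/2}, & -2G_{yf}&=W^{-3}(W-f)^{1/2}(W+2f).
\end{align*}
For $|y|\le\frac1{200}$ and $|f|\le2\cdot10^{-4}$, the numbers $W$, $W-f$, and $W\pm2f$ lie within $0.011$ of $1$. All four expressions therefore lie within $0.989^{-9/2}-1<\frac1{18}$ of $1$. Both $G$ and $G_y-1$ vanish at $y=f=0$, so at $y=0$ they are bounded by $\frac{19}{36}|f|\le\eps$.

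The equations $\phi'=K_I$ and $K'=K_\xi$ read $\dd s/\dd x=\frac34E_J$ and $\dd y/\dd x=-\frac14E_x$. Differentiating the identity $E|_{J=1-3G}=1-4y$ gives $3E_JG_y=4$ and $E_x=3E_JG_x$, and \eqref{e:ham} follows.
\end{proof}

\begin{rem}
The proof in \cite{NPYC} uses a bound for $\chi$ on the strip $|\im\phi|\le\eta+2d$. Since $\chi$ is an elliptic function with a pole at $\phi=(1+i)/4$, such a bound can hold only when $\eta+2d<\frac14$. We keep $\phi$ real, so this restriction does not arise.
\end{rem}

\subsection{Averaging along closed orbits}

Let $\A_r$ be the space of smooth periodic functions of $(x,s)$ that are holomorphic in $x$ for $|\im x|<r$ and real for real $x$. We write $\|h\|_r$ for the supremum of $|h|$ on this domain, $\bar h$ for the mean of $h$ over real $(x,s)$, and $D=\partial_x+\partial_s$.

Call a pair of positive numbers $(\tau,k)$ \emph{admissible} if there are integers $p\ge0$ and $q\ge1$ with
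\[
 q/k\le|q-pT|\le\tau .
\]
The choice $p=0$, $q=1$ shows that $(1,1)$ is admissible for every $T$.

\begin{lem}\label{t:average}
Let $(\tau,k)$ be admissible, let $r>2\tau$, and let $h\in\A_r$ be bounded. Then there is a $w\in\A_r$ with $w(0,0)=0$ and
\[
 \|Dw+h-\bar h\|_{r-2\tau}\le\tfrac18\|h\|_r,\qquad \|w_x\|_{r-2\tau}\le3k\|h\|_r .
\]
\end{lem}

\begin{proof}
Put $\alpha=pT/q$ and $\beta=1-\alpha$, so that $1/k\le|\beta|\le\tau/q$. Then $D=D_0+\beta\partial_x$, and the orbits of $D_0=\alpha\partial_x+\partial_s$ close after time $q$. Define
\[
 h_0=\frac1q\int_0^qh(x+\alpha t,s+t)\,\dd t,\qquad
 w_0=\int_0^q\Bigl(\frac12-\frac tq\Bigr)h(x+\alpha t,s+t)\,\dd t .
\]
We have $D_0h_0=0$, and integration by parts gives $D_0w_0=h_0-h$. Since $\|w_0\|_r\le\frac q4\|h\|_r$, Cauchy's estimate on discs of radius $2q|\beta|\le2\tau$ yields
\[
 \|\beta\partial_xw_0\|_{r-2\tau}\le\tfrac18\|h\|_r .
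\]

Because $D_0h_0=0$, we can write $h_0-\bar h=F'(x-\alpha s)$ with $F(0)=0$. The function $F'$ has mean zero and is invariant under translation by $T$ and by $\alpha$. Thus $F$ is $T$-periodic, and hence bounded on $\mR$, so the constant $F(x+\alpha)-F(x)$ is zero. It follows that $w=w_0-w_0(0,0)-\beta^{-1}F(x-\alpha s)$ belongs to $\A_r$. It satisfies
\[
 Dw+h-\bar h=\beta\partial_xw_0,\qquad \beta w_x=\beta\partial_xw_0-(h_0-\bar h).
\]
As $\|h_0-\bar h\|_r\le2\|h\|_r$, both estimates follow.
\end{proof}

\subsection{The iteration}

Let $\eps_n=2^{-n}\eps$.

\begin{lem}\label{t:iterate}
Suppose that there are admissible pairs $(\tau_n,k_n)$, $n\ge0$, with $1\le k_0\le k_1\le\cdots$ and
\begin{equation}\label{e:sums}
 \sum\tau_n\le\frac{r_0}5,\qquad \sum k_n^2\eps_n\le\frac1{2000}.
\end{equation}
Then there are real analytic functions $u,v$ on $\mR^2$, with $u-x$ and $v$ periodic, $u_x>0$, and $|v|\le10\sum k_n\eps_n$, such that $s\mapsto(u,v)(\theta+s,s)$ solves \eqref{e:ham} for every real $\theta$.
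\end{lem}

\begin{proof}
Put $\lambda_n=45k_n^2\eps_n$ and $r_{n+1}=(1-\lambda_n)(r_n-4\tau_n)$. By \eqref{e:sums}, $\sum\lambda_n\le\frac9{400}$ and $r_n\ge(1-\frac45-\frac9{400})r_0>r_0/6$. We construct $s$-dependent canonical transformations
\[
 \Phi_n(x,y)=\bigl(u_n(x,s),\ v_n(x,s)+\mu_n(x,s)y\bigr),\qquad \mu_n=1/\partial_xu_n,
\]
with $u_n-x,\,v_n\in\A_{r_n}$ and $u_n(0,0)=0$. The transformed Hamiltonian $G_n$ will be $G\circ\Phi_n$ plus an affine function of $y$ with coefficients in $\A_{r_n}$. For $|\im x|<r_n$, we require
\begin{gather}
 |\mu_n-1|\le\prod_{j<n}(1+\lambda_j)-1,\qquad |v_n|\le10\sum_{j<n}k_j\eps_j,\label{e:ind1}\\
 |G_n(x,0,s)|\le\eps_n,\qquad |\partial_yG_n(x,0,s)-1|\le5k_n\eps_n.\label{e:ind2}
\end{gather}
By \eqref{e:G}, we can start with the identity and $G_0=G$. Assume that stage $n$ has been reached, and abbreviate $k=k_n$ and $\tau=\tau_n$.

By \eqref{e:ind1}, $|\mu_n-1|\le e^{9/400}-1<\frac1{40}$. If $|y|\le9k\eps_n$, then
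\begin{equation}\label{e:dom}
 |v_n+\mu_ny|\le10\sum_{j\le n}k_j\eps_j\le\tfrac1{200}.
\end{equation}
Thus $G_n$ is defined for such $y$, and $\partial_y^2G_n=\mu_n^2\,G_{yy}\circ\Phi_n$ differs from $1$ by at most $\frac{19}{18}(\frac{41}{40})^2-1<\frac19$. Together with \eqref{e:ind2}, this gives
\begin{equation}\label{e:twist}
 |\partial_yG_n-1-y|\le6k\eps_n,\qquad |\partial_yG_n-1|\le15k\eps_n\qquad\text{for }|y|\le9k\eps_n .
\end{equation}

\emph{The two corrections.} Lemma \ref{t:average}, applied to $a=G_n(x,0,s)$, provides $\sigma$ with
\[
 \|D\sigma+a-\bar a\|_{r_n-2\tau}\le\tfrac18\eps_n,\qquad \|\sigma_x\|_{r_n-2\tau}\le3k\eps_n .
\]
For real $y_0$ with $|y_0|\le6k\eps_n$, let $\zeta=y_0+\sigma_x$ and $g=\partial_yG_n(x,\zeta,s)-1$. Then $|\zeta|\le9k\eps_n$ and $\bar\zeta=y_0$, so \eqref{e:twist} gives $|\bar g-y_0|\le6k\eps_n$. By the intermediate value theorem, we can fix $y_0$ so that $\bar g=0$. Since $|g|\le15k\eps_n$, a second application of Lemma \ref{t:average} provides $w$ with $w(0,0)=0$ and
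\[
 \|Dw+g\|_{r_n-4\tau}\le\tfrac{15}8k\eps_n,\qquad \|w_x\|_{r_n-4\tau}\le\lambda_n .
\]

\emph{The change of variables.} The generating function $y_0x+\sigma+Y(x+w)$ defines new canonical variables $(X,Y)$ by
\[
 X=x+w(x,s),\qquad y=\zeta+(1+w_x)Y .
\]
As $w$ is real for real $x$, we have $|\im w|\le\lambda_n|\im x|$ for $|\im x|<r_n-4\tau$. Hence, for $|\im X|<r_{n+1}$, the map $x\mapsto X-w(x,s)$ is a contraction of the strip $|\im x|\le|\im X|/(1-\lambda_n)$ into itself. By uniqueness and the implicit function theorem, its fixed point $x(X,s)$ satisfies $x-X\in\A_{r_{n+1}}$. Composing with $\Phi_n$, we obtain
\[
 u_{n+1}=u_n,\qquad \mu_{n+1}=\mu_n(1+w_x),\qquad v_{n+1}=v_n+\mu_n\zeta ,
\]
where the left sides are evaluated at $X$ and the right sides at $x$. In view of \eqref{e:dom}, this proves \eqref{e:ind1} for $n+1$.

After subtraction of a constant, the new Hamiltonian is
\[
 G_{n+1}(X,Y,s)=G_n\bigl(x,\zeta+(1+w_x)Y,s\bigr)+\sigma_s+Yw_s-y_0-\bar a .
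\]
At $Y=0$, it satisfies the identities
\begin{align*}
 G_{n+1}&=(D\sigma+a-\bar a)+\bigl(G_n(x,\zeta,s)-a-\zeta\bigr),\\
 \partial_YG_{n+1}-1&=(Dw+g)+gw_x .
\end{align*}
By \eqref{e:twist}, $|G_n(x,\zeta,s)-a-\zeta|\le15k\eps_n|\zeta|\le3\lambda_n\eps_n$. Since $\lambda_n<\frac1{24}$, the two lines are bounded by
\[
 (\tfrac18+3\lambda_n)\eps_n\le\eps_{n+1}\qquad\text{and}\qquad 15k\eps_n(\tfrac18+\lambda_n)\le5k_{n+1}\eps_{n+1},
\]
respectively. This proves \eqref{e:ind2} for $n+1$.

\emph{The limit.} Let $\Gamma_n=(u_n,v_n)$. Because $\Phi_n$ carries solutions of $G_n$ to solutions of $G$,
\[
 (G_y,-G_x)(\Gamma_n,s)-D\Gamma_n=\bigl[(\partial_yG_n-1)\,\partial_x\Gamma_n-(0,\mu_n\partial_xG_n)\bigr]_{y=0}.
\]
On the strip $|\im x|\le r_0/12$, Cauchy's estimate and \eqref{e:ind1}--\eqref{e:ind2} show that $\partial_x\Gamma_n$ is uniformly bounded and that the right side tends uniformly to zero. On this strip we also have $|\im u_n|\le r_0/11$, so $D\Gamma_n$ is uniformly bounded too. Since $u_n(0,0)=0$, the Arzel\`a-Ascoli theorem yields a uniformly convergent subsequence of the periodic maps $(u_n-x,v_n)$. Call its limit $(u-x,v)$.

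The functions $u,v$ are holomorphic in $x$, and \eqref{e:ind1} gives the bound on $v$ and $u_x\ge\frac{40}{41}$ for real $x$. Integrating the last display along $s\mapsto(\theta+s,s)$ and passing to the limit shows that $(u,v)(\theta+s,s)$ solves \eqref{e:ham}. This is a solution of an analytic equation whose initial value is analytic in $\theta$, so it is analytic in $(\theta,s)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:clean}}

Let $N=d\omega/2\ge1$, so that $r_0=8N$. For $n<\lfloor N\rfloor$, take $(\tau_n,k_n)=(1,1)$. For $n=\lfloor N\rfloor+j$ with $j\ge0$, take
\[
 \tau_n=\frac1{16}\Bigl(\frac78\Bigr)^{j},\qquad k_n=1025\Bigl(\frac87\Bigr)^{2j}\frac\omega\gamma .
\]
These pairs are admissible as well. Indeed, Dirichlet's theorem gives integers $p,q$ with $1\le p\le1/\tau_n$ and $|q-pT|\le\tau_n$, and $q\ge1$ because $T\ge2$. By \eqref{e:dioph}, $|q-pT|\ge\gamma/(2p)$, whence
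\[
 \frac q{|q-pT|}\le1+\frac{pT}{|q-pT|}\le1+\frac{4\omega}{\gamma\tau_n^2}\le k_n .
\]

Next, $\sum\tau_n\le N+\frac12\le r_0/5$. Using \eqref{e:small} and $\sum_j2^{-j}(8/7)^{4j}<7$, we also find
\[
 \sum k_n^2\eps_n\le2\eps+7\cdot1025^2\,\frac{Z}{25\gamma^22^N}\le2\cdot10^{-4}+3\cdot10^{-4}=\frac1{2000}.
\]
Thus Lemma \ref{t:iterate} applies. Let $\Theta(\cdot,s)$ be the inverse of $u(\cdot,s)$. By Lemma \ref{t:exchange}, the analytic graph
\[
 I/I_0=1-3G\bigl(x,v(\Theta(x,s),s),s\bigr),\qquad x=2\omega\xi,\quad s=2\phi,
\]
is an invariant torus of $K$.

For $n\ge\lfloor N\rfloor$, we have $k_n\le k_n^2\gamma/\omega$, so $|v|\le20\eps+\gamma/(200\omega)$. By \eqref{e:G}, the torus therefore satisfies
\[
 |I/I_0-1|\le3\eps+\tfrac{19}6|v|\le67\eps+\gamma/\omega ,
\]
which implies \eqref{e:where}.

Finally, $\Theta-s$ is constant along the orbits on the torus; that is, $\Theta_s+G_y\Theta_x=1$. Define
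\[
 \vartheta=\phi+\tfrac12(x-\Theta)=\omega\xi-\tfrac12(\Theta-s).
\]
The first expression shows that $\vartheta-\phi$ is periodic and that $\partial\vartheta/\partial\phi=1-\Theta_s=G_y\Theta_x>0$. The second shows that $\vartheta'=\omega$. \qed

\subsection{Proof of Theorem \ref{t:main}}\label{s:last}

It remains to compare constants. Assume the hypotheses of Theorem \ref{t:main}, and put $\ell=\log_2(BM^{1/3})\ge1$. Since $I_0K_0''(I_0)=\omega/3$, equation \eqref{e:omega} gives
\[
 \frac{b_2}{\log M}=\frac{3m}\omega,\qquad b_1^{-4/3}b_2\frac{M^{1/3}}{\log M}=9\cdot2^{4/3}m .
\]
We substitute the second identity into $A$, $B$, and $\delta$ in turn.

The second inequality in \eqref{e:c2} says that $\ell AM^{1/3}/\log M\le\omega$. By \eqref{e:c1}, all terms in $A$ are nonnegative. Keeping one term from each entry of the maximum, we get $\omega\ge\ell P\max\{4m,2/d\}$. As $P=1+72\gamma+8d$, it follows that
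\begin{equation}\label{e:fromA}
 \omega\ge4m,\qquad \omega\ge16,\qquad d\omega/2\ge\ell+72\gamma\ge1 .
\end{equation}
The definition of $B$ becomes
\begin{equation}\label{e:fromB}
 2^\ell=\frac{3^57^8}{16c\cdot18^6}\,\frac{(2+3m)md}{\gamma^6}\ge\frac{3m^2d}{2\gamma^6},
\end{equation}
because the numerical factor equals $0.51\ldots$. Condition \eqref{e:c3} gives
\begin{equation}\label{e:fromdelta}
 Z\le27\cdot2^{7/3}\nu\,b_1m^2d\,Q^{-3}\le3b_1m^2d\,Q^{-3}.
\end{equation}

We use \eqref{e:fromdelta} three times. First, $Q^3\ge Q\ge48b_1d$, so $Z\le m^2/16\le\omega^2/256$. Second, $Q\ge432b_1\gamma$. Together with \eqref{e:fromB}, the inequality $72\gamma\le2^{72\gamma}$, and \eqref{e:fromA}, this yields
\[
 Z\le\frac{2\gamma^3\,2^\ell}{432^3b_1^2}\le\frac{\gamma^2\,2^{\ell+72\gamma}}{36\cdot432^3b_1^2}\le10^{-9}\gamma^2\,2^{d\omega/2}.
\]
Hence Theorem \ref{t:clean} applies. Third, $b_1\le1\le Q$, so $Z\le3m^2d\le\frac34md\omega$. By \eqref{e:where}, the torus satisfies
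\[
 \Bigl|\frac I{I_0}-1\Bigr|\le\frac{3md}{2\omega}+\frac\gamma\omega\le\frac{3m}\omega\Bigl(\frac{11}{19}d+\frac\eta{3m}\Bigr),
\]
which is \eqref{e:region}. \qed

\section{Summary and Conclusions}\label{s:conc}

We obtained the invariant tori of \cite{NPYC}, on the full parameter range of their theorem, from a single iteration. The first $\lfloor d\omega/2\rfloor$ steps average over the fast oscillation of the wave profile. The later steps are identical in form and use Dirichlet approximations of the frequency. The estimates of each step involve only the $x$-derivatives of the two corrections, which is why no constant deteriorates as the period $T=2\omega$ grows.

The two inequalities in \eqref{e:small} correspond to these two stages. By \eqref{e:omega}, the first says that the lattice term $z_2R_0^2$ is at most a fixed fraction of the interaction term $z_4R_0^4$. The second says that the exponentially small remainder is also small compared with $\gamma^2$. We have not tried to optimize the numerical constants.

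\end{document}
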